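\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\K}{\mathbb K}
\newcommand{\h}{\mathfrak h}\newcommand{\fk}{\mathfrak k}\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}\newcommand{\fr}{\mathfrak r}\newcommand{\fw}{\mathfrak w}
\newcommand{\fu}{\mathfrak u}\newcommand{\fl}{\mathfrak l}\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathfrak{so}}\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\grad}{\operatorname{grad}}\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theo}{Theorem}\newtheorem{prop}{Proposition}\newtheorem{lem}{Lemma}

\begin{document}
\title{Conformal holonomy groups are pseudo-Riemannian holonomy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the restricted conformal holonomy group of every smooth conformal manifold of signature $(p,q)$, with $p+q\ge3$, is the holonomy group of a pseudo-Riemannian manifold of signature $(p+1,q+1)$. No analyticity, irreducibility or parity of the dimension is assumed. This settles a problem pointed out by Alt, Di Scala and Leistner. For most holonomy representations we extend the metric cone of the conformal manifold, by a formula of d'Alembert type, to a smooth metric with the same holonomy. We determine the structure of the remaining representations and realize them by explicit Walker metrics.
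\end{abstract}
\maketitle

\section{Introduction and statement of results}

The holonomy group of a connection records the geometric objects that the connection preserves, and for each kind of geometry one would like to know which groups occur. For Levi-Civita connections with irreducible holonomy the answer is Berger's list \cite{Be,Br,Sch}. In indefinite signature there are also reducible, indecomposable holonomy representations, and these are not classified in general.

A conformal manifold $(M,[g])$ of signature $(p,q)$ and dimension at least $3$ carries the standard tractor bundle, with its metric of signature $(p+1,q+1)$ and its normal connection \cite{BEG}. The restricted holonomy group of this connection is the \emph{conformal holonomy group}. It is a connected subgroup of $\mathrm O(p+1,q+1)$, so it can be compared with the holonomy groups of metrics in two dimensions more. Alt, Di Scala and Leistner \cite{ADL} pointed out that no conformal holonomy group was known which fails to be the holonomy group of a metric. They also singled out non-analytic conformal structures as the much harder part of the subject. We show that there is no such group, analytic or not.

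\begin{theo}\label{main}
Let $(M,[g])$ be a connected smooth conformal manifold of signature $(p,q)$, with $p+q\ge3$. Then there is a simply connected smooth pseudo-Riemannian manifold of signature $(p+1,q+1)$ whose holonomy group is conjugate in $\mathrm O(p+1,q+1)$ to the conformal holonomy group of $(M,[g])$.
\end{theo}

Several cases were known. In definite signature the result follows from Armstrong's classification \cite{Ar}. For real-analytic structures of odd dimension it is due to \v Cap, Gover, Graham and Hammerl \cite{CGGH}, who identify the conformal holonomy with that of the Fefferman--Graham ambient metric \cite{FG}. Hammerl \cite{H2} obtains local results of this kind for analytic, obstruction-flat structures of even dimension.

For smooth structures, Leistner \cite{Le} verified Berger's criterion when the conformal class contains a metric with vanishing Cotton tensor; see also \cite{AL}. Very recently Hammerl \cite{H1} proved that the criterion always holds, and he classified the irreducible and the Lorentzian conformal holonomy algebras. His theorem is our starting point. It does not by itself give Theorem \ref{main}, because for reducible representations no general result turns Berger's criterion into a metric.

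The ambient metric does not give Theorem \ref{main} either. For a smooth structure it is only a formal power series, and in even dimensions even this series is obstructed. Moreover, a smooth structure may be flat on one open set and have different local holonomy algebras on others, so that no jet detects its holonomy. Our substitute is an exact construction, of which the following is the simplest case.

\begin{theo}\label{ext}
Suppose that the conformal holonomy algebra $\h$ of a smooth, simply connected conformal manifold preserves two mutually orthogonal subspaces of dimension at least $2$ with trivial intersection. Then, off a closed set of codimension at least two, the metric cone is a hypersurface in a smooth pseudo-Riemannian manifold whose Levi-Civita connection induces the tractor connection and has holonomy algebra $\h$.
\end{theo}

The subspaces may be degenerate. For non-degenerate ones, explicit ambient metrics were found by Gover and Leitner \cite{GL}.

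Section \ref{s:back} contains background, and Section \ref{s:ext} proves a more general form of Theorem \ref{ext}. When that result does not apply, the holonomy algebra is essentially irreducible, or it contains a copy of $\mathfrak{sl}(m,\K)$ or $\mathfrak{sp}(m,\K)$ acting on a totally null subspace and its dual. Section \ref{s:alg} describes the latter algebras. Section \ref{s:met} constructs the metrics needed to realize them, and Section \ref{s:app} completes the proof. These constructions build on the Riemann extensions of Patterson and Walker \cite{PW} and on Galaev's realization of the Lorentzian holonomy algebras \cite{Ga}. They depend only on the Lie algebra, and we do not claim that the resulting metrics are Ricci-flat or complete.

\section{Curvature tensors and the tractor bundle}\label{s:back}

\subsection{Algebraic curvature tensors}
Let $V=\R^{p+1,q+1}$. We identify $V^*$ with $V$, and $\so(V)$ with $\Lambda^2V$ by $(a\wedge b)x=\la b,x\ra a-\la a,x\ra b$. Spaces and tensors are complexified whenever necessary, without change of notation. A bar denotes complex conjugation.

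For $\h\subset\so(V)$, let $\cK(\h)$ be the space of linear maps $R:\Lambda^2V\to\h$ that satisfy the Bianchi identity. Let $\cK_0\subset\cK(\h)$ be the submodule of Ricci-flat tensors. The pair symmetry $\la R(a,b)c,d\ra=\la R(c,d)a,b\ra$ has two consequences that we use throughout:
\begin{gather}
\textstyle\sum_i\la ha_i,b_i\ra=0\ \text{ for all }h\in\h\quad\Longrightarrow\quad\sum_iR(a_i,b_i)=0,\label{ps}\\
\text{for }\mu\in\h^*,\text{ the two-form }\mu\circ R\text{ belongs to }\h.\label{ps2}
\end{gather}

An \emph{$\h$-structure} on a manifold is a pair $(\omega,\theta)$, consisting of an $\h$-valued one-form and a $V$-valued coframe, such that $d\theta+\omega\wedge\theta=0$. Then $\omega$ is the Levi-Civita connection of $\la\theta,\theta\ra$, and its holonomy algebra lies in $\h$. We call $\h$ \emph{realizable} if it is the holonomy algebra of a smooth metric on a connected manifold of dimension $\dim V$. Passing to universal covers, we see that Theorem \ref{main} asserts the realizability of conformal holonomy algebras.

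\subsection{The metric cone}
From now on $M$ is simply connected, $\h$ is its conformal holonomy algebra, and $H$ is the corresponding connected group. Let $\Sigma\to M$ be the ray bundle of metrics in $[g]$. We pull the tractor bundle back to $\Sigma$ and work on its holonomy bundle, a principal $H$-bundle with connection form $\omega$, covariant derivative $D$ and curvature $\Omega$. The canonical null tractor is an equivariant $V$-valued function $X$. The form $\theta=DX$ identifies $T\Sigma$ with $X^\perp$, and $D\theta=\Omega X=0$; see \cite{CG}.

\begin{theo}[Hammerl {\cite[Theorems A and B]{H1}}]\label{ham}
At each point of a dense open subset of $\Sigma$ there is $R\in\cK_0$ with $R(X,\cdot)=0$ and $\Omega(\xi,\eta)=R(\theta\xi,\theta\eta)$ for all $\xi,\eta\in T\Sigma$.
\end{theo}

We call these tensors \emph{admissible}. By the Ambrose--Singer theorem and continuity, $\h$ is spanned by the values of the admissible tensors over any dense subset.

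\begin{lem}\label{dense}
Let $B\neq0$ be an $\h$-invariant subspace, and let $Z_B\subset\Sigma$ be the set where $X\perp B$. Then $Z_B$ is closed and nowhere dense. If $\dim B=1$, then $\h B=0$. If $\dim B\ge2$, then $Z_B$ lies in a countable union of submanifolds of codimension at least two.
\end{lem}

\begin{proof}
The section $\la X,\cdot\ra|_B$ has covariant derivative of rank $\dim B-\dim(B\cap\R X)$. If it vanished on an open set, then $B=\R X$ there, which is absurd because $DX$ is injective. The rank is at least two if $\dim B\ge3$. It is also two if $\dim B=2$ and $X\notin B$, while $\{X\in B\}=Z_{B^\perp}$ with $\dim B^\perp\geq3$. Finally, let $B=\R b$ and let $R$ be admissible at a point outside $Z_B$. Then $\la R(x,y)b,X\ra=0$ forces $R(x,y)b=0$.
\end{proof}

\section{Extension of the metric cone}\label{s:ext}

\subsection{Proof of Theorem \ref{ext}}
Suppose that $B_1\perp B_2$ are invariant and $B_1\cap B_2=0$. Then $R(B_1,B_2)=0$ by \eqref{ps}, so the Bianchi identity gives
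\begin{equation}\label{orth}
R(b_1,x)b_2=R(b_2,x)b_1\in B_1\cap B_2=0 .
\end{equation}
Hence Theorem \ref{ext} is a special case of the next result.

\begin{prop}\label{dal}
Let $B_1,B_2$ be invariant subspaces of dimension at least two, possibly equal. Suppose that $R(B_1,V)B_2=0$ for the admissible tensors over a dense set. Then the conclusion of Theorem \ref{ext} holds. In particular, $\h$ is realizable.
\end{prop}

\begin{proof}
By pair symmetry we also have $R(B_2,V)B_1=0$. By Lemma \ref{dense}, paths in $\Sigma$ can be approximated by paths in $\Sigma'=\Sigma\setminus(Z_{B_1}\cup Z_{B_2})$. So $\Sigma'$ is connected and has holonomy algebra $\h$.

Over $\Sigma'$ choose sections $n_i$ of $B_i$ with $\la n_i,X\ra=1$. Let $\tau$ be the horizontal vector field with $\theta(\tau)=n_1-n_2$, and let $\varphi_s$ be its flow. Since $V=X^\perp\oplus\R n_2$, the conditions
\[
\la\rho_1(\xi)\theta\eta,\theta\zeta\ra=\la\Omega(\eta,\zeta)n_1,\theta\xi\ra,\qquad\rho_1(\xi)n_2=0
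\]
define a smooth $\so(V)$-valued one-form $\rho_1$. Define $\rho_2$ symmetrically. On the given dense set $\rho_i=R(n_i,\theta)$. By continuity, the $\rho_i$ take values in $\h$ everywhere, and
\[
\rho_1B_2=0=\rho_2B_1,\qquad \rho_i\wedge\theta=-\Omega n_i,\qquad\iota_\tau\Omega=\rho_1-\rho_2 .
\]
Cartan's formula gives $\mathcal L_\tau\omega=\rho_1-\rho_2$ and $\mathcal L_\tau\theta=Dn_1-Dn_2$. We may therefore define
\begin{align*}
\omega_s&=\omega+\int_0^s\varphi_r^*\rho_1\,dr=\varphi_s^*\omega+\int_0^s\varphi_r^*\rho_2\,dr,\\
\theta_s&=\theta+\int_0^s\varphi_r^*Dn_1\,dr=\varphi_s^*\theta+\int_0^s\varphi_r^*Dn_2\,dr .
\end{align*}
The second expressions show that $\omega_s$ and $\varphi_s^*\omega$ act in the same way on $B_1$, and that $\theta_s-\varphi_s^*\theta$ takes values in $B_2$.

Near $\Sigma'\times\{0\}$ in $\Sigma'\times\R$, consider the connection $\omega_s$ and the form $\theta_s+\varphi_s^*n_1\,ds$. The latter is a coframe because $n_1\notin X^\perp$. The $ds$-component of the torsion is $\partial_s\theta_s-(d+\omega_s)\varphi_s^*n_1=0$. The remaining component $T_s=d\theta_s+\omega_s\wedge\theta_s$ satisfies $T_0=0$ and
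\[
\partial_sT_s=(d+\omega_s)\varphi_s^*Dn_1+\varphi_s^*\rho_1\wedge\theta_s=\varphi_s^*(\Omega n_1+\rho_1\wedge\theta)=0 .
\]
So we have a torsion-free $H$-connection. Its holonomy algebra contains that of $\Sigma'$, and thus equals $\h$.
\end{proof}

\subsection{The remaining representations}\label{s:core}
Let $V_0$ be the space of vectors annihilated by $\h$. If $\dim V_0\ge2$, then Proposition \ref{dal} applies with $B_1=B_2=V_0$. So assume that $\dim V_0\le1$. Let $I$ be a generator of $V_0$ if $V_0$ is a null line, and put $I=0$ otherwise. Set
\[
W=V_0^\perp/\R I,\qquad\fk=\text{the image of $\h$ in }\so(W).
\]
By \eqref{ps} we have $R(V_0,\cdot)=0$. Thus $R(x,y)\in\h$ is defined for $x,y\in W$, and each $R\in\cK_0$ induces a Ricci-flat element of $\cK(\fk)$. If $I\ne0$, then $V=I^\perp+\R X$ on a dense set. In all cases, therefore,
\begin{equation}\label{span}
\h=\operatorname{span}\{R(x,y): x,y\in W,\ R\in\cK_0\}.
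\end{equation}

Suppose that $W_1,W_2\subset W$ are non-zero submodules with $R(W_1,W)W_2=0$ in $W$ for all $R\in\cK_0$. Let $B_i$ be the sum of $V_0$ and the preimage of $W_i$. Then $\dim B_i\ge2$ by Lemma \ref{dense}. Let $R$ be admissible, with $\la X,I\ra\neq0$ if $I\ne0$. Then $R(B_1,V)B_2$ lies in $\R I$ and is orthogonal to $X$, so it vanishes, and Proposition \ref{dal} applies. From now on we may therefore assume:
\begin{equation}\tag{$*$}
\text{for all non-zero submodules $W_1,W_2\subset W$, some $R\in\cK_0$ has $R(W_1,W)W_2\ne0$ in $W$.}
\end{equation}
By \eqref{orth}, $W$ then has no two non-zero orthogonal submodules with trivial intersection. A minimal submodule is non-degenerate or totally null, and two non-orthogonal minimal null submodules span a non-degenerate one. So one of the following holds:
\begin{itemize}
\item[(A)] $W$ is irreducible, or is the sum of two dual, irreducible, totally null submodules;
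\item[(B)] $W$ has a unique minimal submodule $N$, and $N$ is totally null.
\end{itemize}

If $V_0$ is a non-null line, it suffices to realize $\h$ on $V_0^\perp$ and take the product with $\R$. In that case we replace $V$ by $V_0^\perp$. If $I\ne0$, we choose a null vector $I^*$ with $\la I,I^*\ra=1$ and identify $W$ with $\{I,I^*\}^\perp$. We then put
\[
A=\{a\in W: I\wedge a\in\h\}.
\]
This is a submodule of $W$. The condition $k+I\wedge\psi(k)\in\h$ defines a linear map $\psi:\fk\to W/A$, which satisfies
\begin{equation}\label{coc}
\psi[k,k']=k\psi(k')-k'\psi(k).
\end{equation}

\section{The structure of the remaining holonomy algebras}\label{s:alg}

\subsection{A simple subalgebra}
Let $N\subset W$ be a minimal submodule that is totally null. Below, $\mathfrak{sp}(m,\K)$ acts on $\K^m$.

\begin{lem}\label{simple}
We have $N\cong\K^m$ with $\K=\R$ or $\C$ and $m\ge2$. Moreover, $\s\subset\fk|_N\subset\s\oplus\K$, where $\s=\mathfrak{sl}(m,\K)$ or $\mathfrak{sp}(m,\K)$. For $R\in\cK_0$, $n\in N$ and $x\in W$, the endomorphism $R(n,x)$ of $W$ maps $N^\perp$ into $N$, and acts on $N$ by an element of $\s$. The algebra $\h$ contains a copy of $\s$ under which
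\[
V=N\oplus E\oplus N^*,
\]
where $N,N^*$ are dual totally null submodules and $E=(N\oplus N^*)^\perp$ is trivial.
\end{lem}

\begin{proof}
In $W$ we have $R(N,N^\perp)=0$ by \eqref{ps}. Hence $R(n,x)e=R(e,x)n\in N$ for $e\in N^\perp$. In particular, $n\mapsto R(n,x)|_N$ lies in the first prolongation $\g^{(1)}$ of the irreducible algebra $\g=\fk|_N$. It is non-zero for some $R$ and $x$, by $(*)$. The same symmetry gives $\operatorname{tr}R(n,x)|_N=\pm\operatorname{Ric}(n,x)=0$.

We use the classification of irreducible linear Lie algebras with $\g^{(1)}\ne0$, due to Cartan and to Kobayashi and Nagano \cite{KN}. Either $N\oplus\g\oplus\g^{(1)}$ is a simple graded Lie algebra, or $\s\subset\g\subset\s\oplus\K$ with $\s$ as stated and $m\geq1$. In the first case the trace pairing of $\g^{(1)}$ with $N$ is a non-zero multiple of the Killing form, so no non-zero element of $\g^{(1)}$ is trace-free. Thus we are in the second case. The $\K$-trace of $R(n,x)|_N$ is $\K$-linear in $n$ and has zero real part, so it vanishes. Hence $R(n,x)|_N\in\s$ and $m\ge2$.

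Consider the elements of $\h$ that act trivially on $N^\perp/N$ and act on $N$ through $\s$. They form an ideal, which maps onto $\s$ with nilpotent kernel. Take a Levi subalgebra of this ideal, and use complete reducibility.
\end{proof}

We say that $\s$ has \emph{type C} if it is symplectic and $m\ge4$, and \emph{type A} otherwise. If $\K=\C$, write $N\otimes\C=L\oplus\bar L$. If $\K=\R$, write $N\otimes\C=L$ and omit all terms involving $\bar L$. Let $L^*\subset N^*$ be dual to $L$, and let $1_L\in L\wedge L^*$ act as the identity on $L$. In type C, or if $m=2$, there is an invariant bivector $\sigma$, and $\Lambda^2L=\Lambda^2_0L\oplus\C\sigma$. Otherwise we put $\sigma=0$ and $\Lambda_0^2L=\Lambda^2L$.

Choose $I^*\in E$ if $I\neq0$, and set $C=E\cap W$ and $E'=C\oplus\R I$. Then
\[
\h\subset(\s\oplus\K)\oplus\Lambda^2E'\oplus(N\wedge E')\oplus\Lambda^2N\oplus(I\wedge N^*).
\]
The $\s$-isotypic components of an element $h\in\h$ belong to $\h$. The non-trivial ones lie in the ideal $\fr$ generated by $\s$. We write the invariant one as
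\[
z(h)=\chi\,1_L+\chi'1_{\bar L}+z_E+\lambda\sigma+\lambda'\bar\sigma,\qquad z_E\in\Lambda^2E',
\]
with $\lambda=\lambda'=0$ if $\sigma=0$. Let $z_C\in\Lambda^2C$ be $z_E$ modulo $I$. We regard $\chi,\chi',\lambda,\lambda'$ as linear forms on $\h$ and on $\fk$; the first two are characters. Finally, put
\[
C_L=\{e\in C:L\wedge e\subset\fk\},\qquad E_L=\{e\in E':L\wedge e\subset\h\},
\]
and define $C_{\bar L},E_{\bar L}$ by conjugation. For $n,n'\in N$ and $e,e'\in E$ we have
\begin{equation}\label{br}
[n\wedge e,n'\wedge e']=-\la e,e'\ra\,n\wedge n' .
\end{equation}

\subsection{Generators}
Now assume (B). For $R\in\cK_0$, $v,v'\in L^*$ and $\bar v\in\bar L^*$, we call $R(v,v')$ a \emph{pure} generator and $R(v,\bar v)$ a \emph{mixed} generator.

\begin{lem}\label{gen}
\begin{itemize}
\item[(a)] We have $C_L+C_{\bar L}=C$. An ideal of $\h$ that contains $R(N,W)$ for all $R\in\cK_0$, as well as all pure and mixed generators and their conjugates, equals $\h$.
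\item[(b)] A pure generator has $\chi'=0$ and $z_C\in\Lambda^2C_L$. If $L\wedge\bar L\not\subset\h$, then it also has $\lambda'=0$, the mixed generators vanish, and $C_L\perp C_{\bar L}$.
\item[(c)] If $N$ is $\h$-invariant in $V$, then $z_E\in\Lambda^2E_L$ for pure generators, and $z_E\in E_L\wedge E_{\bar L}$ for mixed generators.
\item[(d)] In type C, the two-form $\chi\circ R$ on $W$ lies in $\fk\cap\Lambda_0^2L$, and it vanishes if $m\ge6$. If moreover $\Lambda_0^2L\not\subset\h$, then the two-form $\lambda\circ R$ on $W$ lies in $\C\bar\sigma$, and it vanishes unless $L\wedge\bar L\subset\h$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The orthogonal complement of $C_L+C_{\bar L}$ in $C$ is a submodule of $W$ that does not contain $N$, so it is zero.

Let $\mathfrak i$ be an ideal as in the statement. By \eqref{ps2}, the two-forms $\mu\circ R|_W$ with $\mu(\mathfrak i)=0$ span an ideal $\mathfrak f$ of $\fk$. By assumption $\mathfrak f\subset\Lambda^2C\oplus(N\wedge C)$. Suppose that $\mathfrak f\ne0$. Take an isotypic component and, if it lies in $\Lambda^2C$, bracket it with $L\wedge C_L$ or $\bar L\wedge C_{\bar L}$. Up to conjugation we find $L\wedge e\subset\mathfrak f$ for some $e\ne0$. By \eqref{br}, one more such bracket gives a non-zero element of $\mathfrak f\cap\Lambda^2N$, a contradiction. So $\mathfrak f=0$, and $\mathfrak i=\h$ by \eqref{span}.

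(b) If $R(L^*,x)=0$, then $R(v,v')x=0$ by the Bianchi identity. By \eqref{ps}, this applies in $W$ to $x\in\bar L$ and to $x\in C\cap C_L^\perp$. If $L\wedge\bar L\not\subset\h$, it also applies to $x\in\bar L^*$, and $C_L\perp C_{\bar L}$ by \eqref{br}.

(c) Now $R(v,b)=0$ in $V$ for $b\in E\cap E_L^\perp$, which gives the first claim. For $b,e\in E$, the Bianchi identity reads
\begin{equation}\label{mix}
\la R(v,\bar v)b,e\ra=\la R(v,b)\bar v,e\ra-\la R(v,e)\bar v,b\ra .
\end{equation}
Together with its conjugate, this shows that the two-form $z_E$ vanishes on $E_L^\perp$ and on $E_{\bar L}^\perp$, and has their intersection in its kernel. These conditions characterize $E_L\wedge E_{\bar L}$.

(d) We have $k\cdot\sigma=2\chi(k)\sigma$ for $k\in\fk$. So the Bianchi identity gives $(\chi\circ R)\wedge\sigma=0$ on $W$, and the first claim follows.

Suppose that $\Lambda_0^2L\not\subset\h$. Then $C_L$ and $C_{\bar L}$ are totally null by \eqref{br}. By pair symmetry, $R(v,v')=\sigma(v,v')\phi$ in $W$, where $\phi\in\fk$ is a fixed non-zero multiple of $\lambda\circ R$. Since $m\ge4$, the Bianchi identity on $L^*$ gives $\phi L^*=0$. By the proof of (b), $\phi$ also annihilates $\bar L$ and $C_L$. The space $C_{\bar L}$ is dual to $C_L$ and is preserved by the $\Lambda^2C$-component of $\phi$. It follows that $\phi\in\fk\cap\Lambda^2\bar L\subset\C\bar\sigma$. The last claim follows from (b).
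\end{proof}

\section{Metrics with prescribed holonomy}\label{s:met}

\subsection{Waves}
Consider all $\h$-structures on connected manifolds that are flat on some non-empty open set. Let $\fw\subset\h$ be the span of the values of their curvature forms. Constant changes of frame show that $\fw$ is an ideal.

\begin{lem}\label{glue}
The algebra $\fw$ is realizable.
\end{lem}

\begin{proof}
Choose a basis of $\fw$ consisting of curvature values, taken at points $y_i$ of such structures. Join $y_i$ by an arc to a ball on which, after a change of frame, $(\omega,\theta)=(0,dx)$. We can arrange that parallel transport along the arc is the identity. Attach thin tubes around these arcs to a single flat ball. The holonomy algebra of the result contains the basis, and it lies in the ideal $\fw$.
\end{proof}

Let $w\ne0$ be a real or complex vector with $\la w,w\ra=\la w,\bar w\ra=0$ and $w\wedge\bar w\in\h$. Put $A_w=\{a\perp w,\bar w: w\wedge a\in\h\}$.

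\begin{lem}\label{plane}
We have $w\wedge A_w\subset\fw$. If $w\wedge\bar w\ne0$, then also $\h\cap(A_w\wedge\overline{A_w})\subset\fw$.
\end{lem}

\begin{proof}
Let $x$ be the position vector of $V$, and put $t=\la w,x\ra$. For $a\in A_w$ and a compactly supported function $f(t,\bar t)$, let $h=f\la a,x\ra^2$. Then
\[
\theta=dx+\Re(h\,w\,dt),\qquad\omega=\Re\big((w\wedge\grad h)\,dt\big)
\]
is an $\h$-structure. Its curvature at the origin is $\Re\big(2f\,\la a,dx\ra\wedge dt\otimes w\wedge a\big)$. This proves the first claim.

Now let $z\in\h\cap(A_w\wedge\overline{A_w})$ be real. We can write $iz=Q-\bar Q$, where $Q$ has image in $A_w$ and transpose $\bar Q$. Let $\alpha$ be a compactly supported real one-form on the $t$-plane, with $d\alpha=if\,dt\wedge d\bar t$ and $f(0)\ne0$. Put $D=d+\alpha z$ and
\begin{align*}
\theta&=Dx-\tfrac12f\la Qx,x\ra(w\,d\bar t+\bar w\,dt),\\
\omega&=\alpha z-f(w\wedge Qx)\,d\bar t-f(\bar w\wedge\bar Qx)\,dt+\beta\,w\wedge\bar w .
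\end{align*}
The second and third terms of $\omega$ cancel $D^2x=f\,dt\wedge d\bar t\,(Q-\bar Q)x$. The torsion that remains is
\[
w\,(\rho+\gamma+\beta)\wedge d\bar t+\bar w\,(\rho-\gamma-\beta)\wedge dt .
\]
Here $\gamma=\frac12f\la izx,Dx\ra$ is imaginary, and $\rho=\rho_1dt+\bar\rho_1d\bar t$ is a combination of $df$ and $f\alpha$. The torsion vanishes for the imaginary form $\beta=-\gamma-\rho_1dt+\bar\rho_1d\bar t$. Modulo $w\wedge A_w$ and its conjugate, the curvature at the origin is $d\alpha\otimes z$.
\end{proof}

If $I\ne0$, then $I\wedge A\subset\fw$ by Lemma \ref{plane}. So $\fw$ is the full preimage of an ideal $\fw'\subset\fk$.

\begin{lem}\label{null}
Let $I\ne0$. Let $P:W\to\fk$ be linear, with $P(A^\perp)=0$ and
\[
\la P(x)y,b\ra+\la P(y)b,x\ra+\la P(b)x,y\ra=0\qquad(x,y,b\in W).
\]
Then $P(W)\subset\fw'$.
\end{lem}

\begin{proof}
Lift $\psi$ to a linear map $\fk\to W$, and use coordinates $(t,x,r)\in\R\times W\times\R$. Put $\zeta=\frac12(P(dx)x-P(x)dx)$. The cyclic identity gives $\la\zeta(y),b\ra=-\frac12\la P(b)y,x\ra$, so $\zeta$ takes values in $A$. It also shows that the two-form $(y,b)\mapsto\frac12\la P(x)y,b\ra$ is closed and vanishes on $A^\perp$. Write this form as $d\alpha$, with $\alpha|_{A^\perp}=0$. For a compactly supported function $f(t)$, set
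\begin{align*}
h&=f\la\psi P(x),x\ra+\tfrac18f^2\la P(x)x,P(x)x\ra,\\
\theta&=dt\,I^*+dx+\tfrac12fP(x)x\,dt+(dr+f\alpha+h\,dt)I,\\
\omega&=f\big(P(x)+I\wedge\psi P(x)\big)dt+I\wedge(f\zeta+a\,dt).
\end{align*}
The $W$-component of the torsion vanishes by the definition of $\zeta$. Since $\la\zeta\wedge dx\ra=-d\alpha$, the $I$-component vanishes if we define $a(t,x)\in W$ by
\[
\la a,dx\ra=d_xh-f'\alpha-f\la\psi P(x),dx\ra+\tfrac12f^2\la\zeta,P(x)x\ra .
\]
For $b\in A^\perp$ we have $P(b)=0$ and $\zeta(b)=-\frac12P(x)b$. The choice of $h$ therefore gives $\la a,b\ra=0$. So $a\in A$, and $\omega$ takes values in $\h$. At $x=0$ the curvature projects to $fP(dx)\wedge dt$ in $\fk$.
\end{proof}

We now apply these lemmas to the algebras of Section \ref{s:alg}. Call an $\s$-invariant element $z\in\h$ \emph{reducible} if $\s$ has type A, or if $\chi(z)=0$ and either $\lambda(z)=0$ or $\Lambda_0^2L\subset\h$. In that case, for any $0\neq n\in L$, we may change $z$ modulo $\fr$ so that $\lambda\sigma$ is replaced by an element of $n\wedge L$. In type A we may also replace $\chi1_L$ by a multiple of any $n'\wedge v'\in L\wedge L^*$ with $\la n',v'\ra=1$.

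\begin{lem}\label{crit}
Let $z\in\h$ be $\s$-invariant and reducible.
\begin{itemize}
\item[(a)] Suppose that $\K=\C$ and $L\wedge\bar L\subset\h$. Then $\fr\subset\fw$. If $\bar z$ is reducible and $z_E\in E_L\wedge E_{\bar L}$, then $z\in\fw$.
\item[(b)] Suppose that $I\ne0$ and $N\subset A$. Then $\fr\subset\fw$. If $\chi'(z)=0$, $z_C\in A\wedge C_L$, and either $\lambda'(z)=0$ or $L\wedge\bar L\subset\h$, then $z\in\fw$.
\end{itemize}
\end{lem}

\begin{proof}
The algebra $\s$ is spanned by elements $n\wedge v$ with $n\in L$, $v\in L^*$ and $\la n,v\ra=0$, and their conjugates.

(a) These elements lie in $\fw$ by Lemma \ref{plane}, so $\fr\subset\fw$. Fix $0\ne w\in L$. Then $A_w$ contains $w$, $\bar L$ and $E_L$, and in type A it also contains $L^*\cap w^\perp$. Replace $\lambda\sigma$ by an element of $w\wedge L$, and $\chi1_L$ by a multiple of $n'\wedge v'$ with $v'\perp w$. Treat the conjugate terms in the same way. The result lies in $A_w\wedge\overline{A_w}$, so Lemma \ref{plane} applies.

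(b) Suppose that $0\neq n\in L$, $k\in\fk$, and $n\wedge k=\sum a_i\wedge k_i$ in $\Lambda^3W$, with $a_i\in A$ and $k_i\in\fw'$. Lemma \ref{null}, applied to $P=n\otimes k-\sum a_i\otimes k_i$, shows that $k\in\fw'$. Taking $k=n\wedge v$ gives $\fr\subset\fw$. Next, replace $\chi1_L+\lambda\sigma$ in $z$ by an element divisible by $n$. Then in $W$
\[
n\wedge z=n\wedge z_C+\lambda'n\wedge\bar\sigma\in A\wedge(L\wedge C_L)+\lambda'\,\bar L\wedge(L\wedge\bar L)\subset A\wedge\fw' .\qedhere
\]
\end{proof}

\subsection{Walker metrics}
Waves are not enough in general, because holomorphic curvature components cannot be cut off. The next result covers the cases in which such components occur.

\begin{prop}\label{walker}
Assume (B), and suppose that $N$ is $\h$-invariant in $V$. Then $\h$ is realizable in each of the following cases:
\begin{itemize}
\item[(W1)] $\Lambda^2L\subset\h$;
\item[(W2)] $\s$ has type C, $\Lambda_0^2L\subset\h$, and $\lambda=0$ on $\h$.
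\end{itemize}
\end{prop}

\begin{proof}
In both cases $\h=\z\oplus\s\oplus\fu\oplus\fl$, where
\[
\z\subset\K\oplus\so(E),\qquad\fu=L\wedge E_L+\bar L\wedge E_{\bar L},\qquad\fl=\h\cap\Lambda^2N .
\]
Let $\z_1\subset\z$ be the ideal defined by $z_E\in\Lambda^2E_L$ and $\chi'=0$. If $\K=\R$ or $L\wedge\bar L\not\subset\h$, put $\z_2=0$. Otherwise let $\z_2$ be the ideal defined by $z_E\in E_L\wedge E_{\bar L}$, together with $\chi=\chi'=0$ in type C.

The argument of Lemma \ref{simple}, carried out in $V$, gives $R(N,W)\subset\s\oplus\fu\oplus\fl$. Hence $\z=\z_1+\bar\z_1+\z_2$ by Lemma \ref{gen}. Moreover, $[\z_1,\bar\z_1]\subset\z_2$. Indeed, such a commutator lies in $\Lambda^2E_L\cap\Lambda^2E_{\bar L}$, and it vanishes if $L\wedge\bar L\not\subset\h$, since then $E_L\perp E_{\bar L}$.

\emph{The ansatz.} Let $U$ be a small neighbourhood of $0\in\K^m$. Let $\alpha$ be a $\z$-valued one-form on $U$, with curvature $F$. Let $\nabla$ be a torsion-free connection on $U$, with curvature $K$. We require that $\nabla\equiv\chi(\alpha)$ modulo $\s$ in some frame identifying $T^*U$ with $N$. Together, $\nabla$ and $\alpha$ define a $(\z\oplus\s)$-connection $D$ on $TU\oplus E\oplus T^*U$.

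Use coordinates $(u,x,y)$ on $E\times T^*U$, and write $n^i$ for $du^i$ regarded as an element of $N$. Given a symmetric tensor $\Phi_{ij}(u,x)$, set
\[
\theta=du+Dx+Dy+\tfrac12\Phi_{ij}\,n^i\,du^j .
\]
Then $D\theta=Fx+Ky+\frac12n^iD\Phi_{ij}\wedge du^j$. Direct substitution, using the Bianchi identity for $K$, shows that the connection $D+(n^i\wedge e_{ij})\,du^j+\frac12\beta_{ij}\,n^i\wedge n^j$ is torsion-free, where
\begin{align*}
e_{ij}&=\tfrac12(\grad_x\Phi_{ij}-F_{ij}x),\\
\beta_{ij}&=-\tfrac12\la F_{ij}x,Dx\ra+\big(y(K_{ij}\partial_k)+\tfrac12D_j\Phi_{ik}-\tfrac12D_i\Phi_{jk}\big)du^k .
\end{align*}
Here $D_j$ is the horizontal covariant derivative. We obtain an $\h$-structure if $e_{ij}\in E_L$ whenever $n^i\in L$, and if $\beta_{ij}n^i\wedge n^j$ takes values in $\fl$. We now choose analytic data with these properties. For $\K=\R$ all data are real, the word ``holomorphic'' is to be ignored, and conjugate terms are omitted.

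\emph{The form $\alpha$.} Let $t,s$ be two of the coordinates on $U$. Put
\[
\alpha=a\,dt+\bar a\,d\bar t,\qquad a=s\,a_1(t)+a_2(t,\bar t),
\]
where $a_1$ and $a_2$ are polynomials with values in $\z_1$ and $\z_2$. The only components of $F$ are $F_{st}=a_1$, its conjugate, and $F_{t\bar t}\in\z_2$. On $E$ write $F_{t\bar t}=Q-\bar Q$, where $Q$ has image in $E_L$ and transpose $\bar Q$. Let $\Phi^0$ have the single component $\Phi^0_{t\bar t}=\Phi^0_{\bar tt}=-\la Qx,x\ra$. Then the condition on $e_{ij}$ holds, since $e_{t\bar t}=-Qx$. The $\Lambda^2L$-part that $F$ and $\Phi^0$ contribute to $\beta$ is a multiple of $ds\wedge dt$.

\emph{The connection $\nabla$.} Put $\vartheta=\chi(\alpha)$. In type A, choose $\phi$ with $\bar\partial\phi=m\vartheta^{0,1}$, and let $\nu=e^\phi du^1\wedge\dots\wedge du^m$. Take a complex torsion-free connection with $\nabla\nu=m\vartheta\otimes\nu$; this only prescribes the trace of its Christoffel symbols. If $L\wedge\bar L\not\subset\h$, then $\vartheta$ is holomorphic, and we take $\nu$ and $\nabla$ holomorphic.

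In type C we have $\vartheta=s\chi(a_1)\,dt$, and $\vartheta=0$ if $m\ge6$, by Lemma \ref{gen}(d). Put
\[
\sigma=dt\wedge dt'+e^{\phi}ds\wedge ds'+(\text{further Darboux terms}),
\]
where $\phi(t,s)$ satisfies $\phi_t=2s\chi(a_1)$ and $\phi(0,s)=0$. Then $d\sigma=2\vartheta\wedge\sigma$. So there are holomorphic torsion-free connections with $\nabla\sigma=2\vartheta\otimes\sigma$, and they differ by symmetric three-tensors $\gamma$. Note that $ds\wedge dt\in\Lambda_0^2L$.

In case (W2) we also need $\sigma^{ab}K_{ab}=0$, where $a,b,\dots$ are holomorphic indices. The scalar part of this equation holds, because $d\vartheta\in\Lambda_0^2L$. The rest is a system for $\gamma$ with principal part $\sigma^{ab}\partial_a\gamma_{bcd}$. It can be solved for $\partial_t\gamma_{t'cd}$, so it has solutions by the Cauchy--Kovalevskaya theorem.

\emph{The tensor $\Phi$.} Let $\Phi=\Phi^0+\Re\Psi$. Here $\Psi_{ab}$ has type $(2,0)$, is analytic in $u$, and is polynomial in the functions $\la e,x\ra$ with $e\in E_L$. If $L\wedge\bar L\not\subset\h$, we take $\Psi$ holomorphic in $u$; in this case $\bar\z_1$ annihilates $E_L$, so $\beta$ has no $L\wedge\bar L$-part. In case (W2) we require $\sigma^{ab}D_a\Psi_{bc}=0$, which is again a system of Cauchy--Kovalevskaya type. With these choices we have an $\h$-structure.

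We shall use one property of the two systems. Given a solution, and a homogeneous polynomial that solves the constant coefficient principal part, there is a second solution whose difference from the first has this polynomial as its leading term. To see this, add the polynomial to the Cauchy data and to the unconstrained components.

\emph{The holonomy.} For large $j$, the infinitesimal holonomy algebra of a connection at the origin is spanned by the covariant derivatives of the curvature of order less than $j$. Suppose that we modify the connection, keeping these derivatives and changing one of order $j$ by an element outside the algebra. Then the algebra grows strictly. We apply this repeatedly, in three stages.

First, add terms $t^jz$ to $a_1$ with $z\in\z_1$, and terms $\bar t\,t^jz$ to $a_2$ with $z\in\z_2$. After finitely many steps, $\alpha$ has holonomy algebra $\z$.

Second, keep $\alpha$ and change $\nabla$ by tensors with leading term $f^{j+1}d\ell\otimes(d\ell\wedge v)$. Here $\ell,f$ are $\K$-linear functions on $U$ with $0\ne df\wedge d\ell\in\fl$, and $v\in L^*$ satisfies $d\ell\wedge v\in\s$. The elements $d\ell\wedge v$ span $\s$, so we can give $D$ the holonomy algebra $\z\oplus\s$.

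Third, keep $D$ and change $\Psi$ by tensors with leading term $c\,f^{j+2}d\ell^2$, where $c\in\K$. Here $f$ is a $\K$-linear function of $u$, the conjugate of one, or $\la e,x\ra$, chosen so that $df\wedge d\ell\in\fu\oplus\fl$. This changes the $j$th derivative of the curvature by a non-zero multiple of $\Re\big(c\,df^{j}\otimes(df\wedge d\ell)^{\otimes2}\big)$. The elements $df\wedge d\ell$ and their conjugates span $\fu\oplus\fl$.

In case (W2), all these leading terms solve the principal parts of the two systems. We arrive at a metric with holonomy algebra $\h$.
\end{proof}

\section{Applications to conformal holonomy: proof of Theorem \ref{main}}\label{s:app}

We keep the assumptions of Section \ref{s:core}. If $I\ne0$ and $A=W$, we apply Lemma \ref{null} to the maps $P=R(x,\cdot)$. This gives $\fw=\h$, and $\h$ is realizable by Lemma \ref{glue}. So we assume that $A\ne W$ whenever $I\ne0$.

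\subsection{Case (A)}
Suppose first that $W=N\oplus N'$ with $N,N'$ dual and totally null. By \eqref{ps}, $\fk$ is spanned by the elements $R(N,N')$. So $\fk=\s$ by Lemma \ref{simple}.

Let $I=0$. If $W$ is irreducible, then $\h$ is an irreducible subalgebra of $\so(W)$ spanned by Ricci-flat curvature tensors. All such algebras appear on Berger's list and are known to be holonomy algebras \cite{Be,Br,Sch}. Otherwise $\h=\s$. For $\K=\R$ we then have $\fw=\s$ by Lemma \ref{plane}. For $\K=\C$, complexify an analytic Riemannian metric with holonomy $\mathrm{SU}(m)$ or $\mathrm{Sp}(m/2)$, and take the real part of the resulting holomorphic metric.

Let $I\ne0$. The module $W$ is completely reducible, and by $(*)$ it has no invariant vectors. Hence $H^1(\fk,W)=0$. If $A=0$, then $\psi$ is a coboundary, so $\h$ annihilates a second vector. This contradicts $\dim V_0\le1$. Thus $A$ is a proper non-zero submodule, and we may take it as $N$. Then $\fk=\s$, and $\fw=\h$ by Lemma \ref{crit}(b).

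\subsection{Case (B), with $N$ invariant in $V$}
We first note that $E_L+E_{\bar L}=E'$. Otherwise, by Lemma \ref{gen}(a), this sum is a non-degenerate complement to $I$ in $E'$. Its orthogonal complement in $E$ is then a plane annihilated by $\h$, which is excluded.

By Proposition \ref{walker} we may assume that $\Lambda^2L\not\subset\h$. Then $E_L$ is totally null by \eqref{br}.

\emph{Step 1. If $\chi$ is non-zero on a pure generator, we may assume that $\lambda=0$ on $\h$.} By Lemma \ref{gen}, $\h$ contains an element
\[
z=1_L+z_E+\lambda\sigma+\lambda'\bar\sigma,\qquad z_E\in\Lambda^2E_L,
\]
and $z_E$ is nilpotent. Move $N^*$ by a real transformation $\exp(c\sigma+\bar c\bar\sigma)$ so that $\lambda(z)=0$. Then $1_L$ is the semisimple part of $z$, so it normalizes $\h$. If $\lambda\ne0$ on $\h$, it follows that $\sigma\in\h$. In type C we have $\Lambda_0^2L\subset\h$ by Lemma \ref{gen}(d), and for $m=2$ we have $\Lambda_0^2L=0$. Either way $\Lambda^2L\subset\h$, a contradiction.

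\emph{Step 2. Suppose that $\K=\R$ or $L\wedge\bar L\not\subset\h$.} Then $C=0$ by Lemma \ref{gen}(a),(b), so $z_E=0$ for all elements of $\h$. We claim that we may assume $\lambda=0$.

If $\chi\ne0$, then $\chi$ is non-zero on a pure generator, and Step 1 applies. Let $\chi=0$. The space $W$ is the orthogonal sum of the submodule $L\oplus L^*$ and its conjugate. Being spanned by curvature values, $\fk$ splits accordingly. So $\lambda\ne0$ would give $\sigma\in\h$. Then $\s$ has type C and $\Lambda_0^2L\not\subset\h$, so Lemma \ref{gen}(d) gives $\lambda=0$ after all.

Since $N^*$ is not a submodule of $W$, we conclude that $0\neq\Lambda_0^2L\subset\h$. As $\Lambda^2L\not\subset\h$, we are in case (W2).

\emph{Step 3. Suppose that $\K=\C$ and $L\wedge\bar L\subset\h$.} The spaces $C_L$ and $C_{\bar L}$ are complementary and totally null in $C$. Counting dimensions in $E'=E_L+E_{\bar L}$ shows that $I\in E_L$. Hence every $\s$-invariant $z\in\h$ has $z_E\in E_L\wedge E_{\bar L}$.

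If $\s$ has type C and $\chi\ne0$, then Lemma \ref{gen}(d) and Step 1 put us in case (W2). Otherwise every such $z$ is reducible, except in type C with $\Lambda_0^2L\not\subset\h$ and $\lambda\ne0$. Apart from this exception, Lemma \ref{crit}(a) gives $\fw=\h$.

In the exceptional case, $\lambda\circ R|_W\in\C\bar\sigma$ by Lemma \ref{gen}(d). If $I=0$, this two-form annihilates $X$ for admissible $R$. It therefore vanishes outside $Z_N$, which contradicts $\lambda\neq0$. So $I\ne0$, and $\bar\sigma\in\fk$ by \eqref{span} and \eqref{ps2}. Since $I\in E_L$, we have $N\subset A$. Lemma \ref{crit}(b) now shows that $\sigma,\bar\sigma\in\fw'$. Modulo $\fw$, we may thus assume that $\lambda(z)=\lambda'(z)=0$. Again Lemma \ref{crit}(a) gives $\fw=\h$.

\subsection{Case (B), with $N$ not invariant in $V$}
Here $I\ne0$. Since $A\neq W$, the submodule $A^\perp$ contains $N$, so $A\subset N^\perp$. The map $\psi$ vanishes on $\s$, so it is $\s$-equivariant. As $N$ is not invariant, $\psi$ has a non-zero component in $L^*$. The module $L^*$ can occur in $\fk$ in only two ways: as $\Lambda^2L$ when $\s=\mathfrak{sl}(3,\K)$, or inside $L\wedge C_L$ when $\sigma\ne0$. We shall prove that $\fw=\h$.

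\emph{Step 1. We have $N\subset A$, and $A\cap C_L$ has codimension at most one in $C_L$.}

Let $\s=\mathfrak{sl}(3,\K)$. Then $\psi(*v)=v$ for an isomorphism $*:L^*\to\Lambda^2L$. Apply \eqref{coc} to $[*v,n\wedge e]=0$ and to $[*v,*v']=0$. This gives $C_L\subset A$ and $2(*v)v'\in A$. So $A=N^\perp$, and $E_L=C_L\oplus\C I$.

Now let $\sigma\ne0$. Fix an equivariant isomorphism $n\mapsto\hat n$ from $L$ to $L^*$. Then
\[
\psi(n\wedge e)\equiv\varepsilon(e)\hat n\pmod L
\]
for a linear form $\varepsilon\ne0$ on $C_L$. Choose $e_0$ with $\varepsilon(e_0)=1$, and $n,n'$ with $\la\hat n,n'\ra=1$. By \eqref{coc} and \eqref{br},
\[
\varepsilon(e')e+\varepsilon(e)e'\equiv\la e,e'\ra\,y\pmod A\qquad(e,e'\in C_L),
\]
where $y=-\psi(n\wedge n')$, or $y=0$ if $C_L$ is totally null. Taking $e'=e_0$, we see that the image of $C_L$ in $W/A$ has dimension at most one.

Suppose that $A=0$. Then $C_L=\C e_0$ and $\la e_0,e_0\ra y=2e_0$. Applying \eqref{coc} to $[n\wedge e_0,n\wedge n']=0$ gives $-3n=0$, which is absurd. So $A\ne0$, and hence $N\subset A$. It follows that $E_L=\ker\varepsilon\oplus\C I$. Finally, applying \eqref{coc} to $[z,n\wedge e_0]$ gives
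\begin{equation}\label{chi}
\varepsilon(z_Ce_0)=-2\chi(z)\qquad\text{for every $\s$-invariant }z\in\h .
\end{equation}

\emph{Step 2. In type C we have $\chi=0$.} The two-forms $\chi\circ R$ span an ideal $\mathfrak f$ of $\h$. If $\chi\ne0$, then $\Lambda_0^2L\subset\mathfrak f$ by Lemma \ref{gen}(d). Bracketing with the elements $n\wedge e_0+I\wedge\hat n$ of $\h$ gives $I\wedge L\subset\mathfrak f$. So $\chi(R(I^*,v))\ne0$ for some $R$ and some $v\in L^*$.

On the other hand, the form of $\psi$ shows that there is $e^*\in E$ with
\[
\sigma(hI^*,v)=\la hv,e^*\ra\qquad(h\in\h,\ v\in L^*).
\]
Take $v_1,v_2,v_3\in L^*$. Insert the Bianchi identity for $I^*,v_1,v_2$ into $\sigma(\cdot,v_3)$, and sum cyclically over $v_1,v_2,v_3$. The terms $\sigma(R(v_1,v_2)I^*,v_3)=\la R(v_1,v_2)v_3,e^*\ra$ add up to zero. What remains is $\chi(R(I^*,\cdot))\wedge\sigma=0$ on $L^*$. Since $m\ge4$, this is a contradiction.

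\emph{Step 3. The pure generators and $R(N,W)$ lie in $\fw$.} By Lemma \ref{crit}(b) we have $\fr\subset\fw$, so only invariant components matter. For a pure generator, the invariant component $z$ is reducible by Step 2 and Lemma \ref{gen}(d). By Step 1, it has $z_C\in\Lambda^2C_L\subset A\wedge C_L$. The other hypotheses of Lemma \ref{crit}(b) hold by Lemma \ref{gen}(b).

The same argument applies to $R(n,v)$ with $n\in L$ and $v\in L^*$. Here $\chi=\chi'=0$ and $z_C=0$ by Lemma \ref{simple}, and $\lambda'=0$ by pair symmetry. Apart from conjugates, the other components of $R(N,W)$ act trivially on $W$, so they lie in $I\wedge A\subset\fw$.

\emph{Step 4. The mixed generators lie in $\fw$.} We may assume that $L\wedge\bar L\subset\h$. Let $z=z(R(v,\bar v))$. Both $z$ and $\bar z$ are reducible, by Step 2 and Lemma \ref{gen}(d).

Let $b\in E\cap E_L^\perp$. Then $b\in E'$, because $I\in E_L$. By the form of $\psi$, there is $n\in L$ with $\la hv,b\ra=\la hI^*,n\ra$ for all $h\in\h$; for $\mathfrak{sl}(3,\K)$ we have $n=0$. So $R(v,b)=R(I^*,n)$ by \eqref{ps}. For $e\in E'$ we obtain
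\[
\la R(v,b)\bar v,e\ra=\la R(\bar v,e)I^*,n\ra=-\la R(e,I^*)\bar v,n\ra-\la R(I^*,\bar v)e,n\ra=0,
\]
since $\h n\subset L\oplus\C I$. As in Lemma \ref{gen}(c), equation \eqref{mix} now shows that
\[
z_E\in E_L\wedge E_{\bar L}+I\wedge E' .
\]

Suppose first that $C\subset E_L+E_{\bar L}+(A\cap C)$; this always holds for $\mathfrak{sl}(3,\K)$. After subtracting an element of $I\wedge A\subset\fw$, we have $z_E\in E_L\wedge E_{\bar L}$. Then $z\in\fw$ by Lemma \ref{crit}(a).

Otherwise $e_0\notin E_L+E_{\bar L}+(A\cap C)$. The image of $C_L$ in $W/A$ has dimension at most one, so $\ker\varepsilon\subset A$. Hence $z_C\in A\wedge C_L$. Moreover, $z_Ce_0$ lies in $C_L\cap(E_L+E_{\bar L})=\ker\varepsilon$, so $\chi(z)=0$ by \eqref{chi}. In the same way $\chi'(z)=0$. Then $z\in\fw$ by Lemma \ref{crit}(b).

By Lemma \ref{gen}(a), Steps 3 and 4 give $\fw=\h$, and $\h$ is realizable by Lemma \ref{glue}. This completes the proof of Theorem \ref{main}.\qed

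\end{document}
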